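# The level spacing fixes the exponent in the orthogonality catastrophe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_L$ be the overlap of the ground states of an ideal Fermi gas with and without a repulsive impurity, and let $\Delta_L$ be the level spacing at the Fermi energy. For general background potentials and containers of any shape, we bound $\ln|S_L|^2/\ln\Delta_L$ from both sides by the phase shifts $\delta_j$. At almost every Fermi energy its upper limit is at least $\zeta=\pi^{-2}\sum\delta_j^2$. Its lower limit is at most $\pi^{-2}(\sum\delta_j)^2$ if $\sum\delta_j<\pi$. For a contact impurity the bounds coincide, so $|S_L|^2=\Delta_L^{\zeta+o(1)}$ is the only possible power law.

When $\Delta_L$ is a power of $L$, the inequality $|S_L|^2\le\Delta_L^{\zeta+o(1)}$ holds for all impurities and most energies if and only if the Green function obeys a local law down to the level spacing. For the Anderson model at fixed disorder, the only possible exponent is $d$ times the one conjectured by Gebert, Küttler, Müller and Otte. For contact impurities in diffusive band matrices the power law holds unconditionally.

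## 1. Introduction

Put $N$ independent fermions into a container of size $L$ and add one impurity. The overlap $S_L$ of the old and the new ground state then tends to zero in the thermodynamic limit. Anderson [A1, A2] predicted a power law with exponent

$$\zeta=\pi^{-2}\sum_j\delta_j^2, \tag{1.1}$$

where the $\delta_j$ are the scattering phase shifts at the Fermi energy.

His computation concerns one radial channel, in which $L$, the particle number and the inverse level spacing $1/\Delta_L$ are proportional. In dimension $d\ge2$ they are not, and one has to decide which of them is raised to the power $\zeta$. In mesoscopic physics the level spacing is used [GBLA, HUB]. We therefore call

$$|S_L|^2=\Delta_L^{\zeta+o(1)} \tag{1.2}$$

*Anderson's law*.

The general rigorous results are upper bounds in terms of $L$. Improving on [GKM], Gebert, Küttler, Müller and Otte [GKMO] proved, along subsequences,

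$$|S_L|^2\le L^{-\gamma+o(1)},\qquad \gamma=\pi^{-2}\big\|\arcsin|T_E/2|\big\|_{\rm HS}^2, \tag{1.3}$$

where $T_E$ is the transition matrix; see also [FP]. If no phase exceeds $\pi/2$, then $\gamma=\zeta$, and they conjectured that (1.3) is then the true behaviour. Lower bounds or exact asymptotics are known in one dimension [KOS, KnOS] and for a point interaction at the centre of a ball [G1]. Random backgrounds have been treated in the localised regime [DGM].

In this paper we identify the exponent without any solvability assumption on the medium or the container.

* Theorem 2.1 bounds $\ln|S_L|^2/\ln\Delta_L$ from both sides. For a rank-one impurity with phase $\delta<\pi$ it gives, at almost every energy,
$$\liminf_{L\to\infty}\frac{\ln|S_L|^2}{\ln\Delta_L}\le\frac{\delta^2}{\pi^2}\le\limsup_{L\to\infty}\frac{\ln|S_L|^2}{\ln\Delta_L}. \tag{1.4}$$
* Theorem 2.3 shows that the upper bound in (1.2) is equivalent to a local law down to the level spacing. As a consequence, any power law for rank-one impurities forces the exponent (1.1) for every impurity with $\sum\delta_j<\pi$.
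* Theorem 2.4 applies this to the Anderson model at fixed disorder, where $\Delta_L=L^{-d+o(1)}$. In its metallic phase the conjecture of [GKMO] fails for every container.
* Corollary 2.5 proves (1.2) for contact impurities in a standard model of a diffusive metal.

We do not prove that the limit in (1.4) exists for the Anderson model at fixed disorder. By Theorem 2.4, that statement would imply a local law down to the level spacing.

The proof does not use the series expansion of [GKMO]. A weighted determinant expresses $-\ln|S_L|^2$ as an integral of squared phases over all energy scales between $\Delta_L$ and $1$. This is an asymptotic identity when no level crosses the Fermi energy, and an inequality otherwise. Below the scale $1/L$ the phases depend on the container and cannot be computed. They are, however, controlled by averages of fixed measures over shrinking intervals. By F. Riesz's rising sun lemma, a positive proportion of energies keep these averages on one side of their infinite-volume value at all scales.

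## 2. Setup and main results

Let $\Lambda_1\subset\mathbb R^d$ be bounded and open with $0\in\Lambda_1$, and put $\Lambda_L=L\Lambda_1$. Throughout, $L$ runs through an arbitrary sequence tending to infinity. We treat $H=-\nabla^2+V_0$ in two settings.

* On $L^2(\mathbb R^d)$, the positive part of $V_0$ is in the local Kato class and its negative part is in the Kato class. The operator $H_L$ is the Dirichlet restriction to $\Lambda_L$.
* On $\ell^2(\mathbb Z^d)$, $\nabla^2$ is the adjacency operator and $V_0$ is bounded. The operator $H_L$ is the compression to $\Lambda_L\cap\mathbb Z^d$.

An *impurity* is a bounded operator $V\ge0$ with $V=1_UV1_U$ for some bounded set $U$. In the continuum with $d\ge4$ we require finite rank. For $d\le3$ this includes all potentials of [GKMO]. Put $H'=H+V$ and $H_L'=H_L+V$.

Let $\lambda_1\le\lambda_2\le\dots$ and $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $H_L$ and $H_L'$, with any choice of orthonormal eigenfunctions $\varphi_j$ and $\psi_k$. For a Fermi energy $E$ let $N=\#\{j:\lambda_j\le E\}$ and

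$$S_L(E)=\det\big(\langle\varphi_j,\psi_k\rangle\big)_{j,k\le N},\qquad \Delta_L(E)=\lambda_{N+1}-\lambda_N,\qquad X_L(E)=\frac{\ln|S_L(E)|^2}{\ln\Delta_L(E)}.$$

Almost every $E\in\sigma(H)$ is an accumulation point of $\sigma(H)$ from both sides. For such $E$, strong resolvent convergence gives $\Delta_L(E)\to0$, so $X_L(E)\in[0,\infty]$ for large $L$.

The finite-volume spectral shift function is

$$\xi_L(x)=\#\{j:\lambda_j\le x\}-\#\{k:\mu_k\le x\}\ge0.$$

Thus $\xi_L(E)=0$ means that the impurity pushes no level across $E$. Let $\xi\ge0$ be the spectral shift function of the pair $H,H'$.

For a.e. $E$, write the eigenvalues of the scattering matrix other than $1$ as $e^{-2i\delta_j}$ with $0<\delta_j<\pi$. Then $\xi(E)-\pi^{-1}\sum\delta_j$ is a non-negative integer [BY, P]. We append that many phases equal to $\pi$. Then

$$\xi(E)=\pi^{-1}\sum_j\delta_j,\qquad\text{and we set}\qquad \zeta(E)=\pi^{-2}\sum_j\delta_j^2. \tag{2.1}$$

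Clearly $\gamma\le\zeta\le\xi^2$, and $\zeta=\xi^2$ if $V$ has rank one.

**Theorem 2.1.** *Let $V$ be an impurity and $\mathcal E\subset\sigma(H)$ a bounded Borel set.*

*(i) If $|\mathcal E|>0$ and $\zeta>b\ge0$ on $\mathcal E$, then*
$$\liminf_{L\to\infty}|\{E\in\mathcal E:X_L(E)\ge b\}|>0.$$

*(ii) For $0<a\le1$,*
$$\liminf_{L\to\infty}|\{E\in\mathcal E:X_L(E)\le a^2\}|\ge\int_{\mathcal E}\Big(1-\frac{\xi(E)}a\Big)_+dE.$$

*Consequently, for a.e. $E\in\sigma(H)$,*
$$\limsup_{L\to\infty}X_L(E)\ge\zeta(E),\qquad\text{and}\qquad\liminf_{L\to\infty}X_L(E)\le\xi(E)^2\ \text{ if }\xi(E)<1.$$
*For rank-one impurities this is (1.4).*

**Remarks 2.2.** (i) To our knowledge, part (ii) is the first power-law lower bound on the overlap for general backgrounds and containers. We do not know whether $\xi^2$ can be replaced by $\zeta$ in this generality.

(ii) Part (ii) gives $X_L\to0$ in measure on $\{\xi=0\}$. Outside an essential support of the absolutely continuous spectrum, $\xi$ is an integer. There, a power-law catastrophe therefore requires the displacement of a whole particle. No localisation hypothesis is involved.

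(iii) Let $V_0=0$ and let $\Lambda_1$ be a rectangular box in $\mathbb R^2$ or $\mathbb R^3$. The eigenvalues are $L^{-2}\sum\alpha_ik_i^2$. Choosing $k_1$ and then $k_2$ greedily shows $\Delta_L=O(L^{-3/2})$. Hence $\limsup(-\ln|S_L|^2/\ln L)\ge\frac32\gamma$, and (1.3) is not sharp.

For the next result, fix a bounded Borel set $\mathcal E\subset\sigma(H)$ and $\kappa>0$ such that

$$\ln\Delta_L/\ln L\to-\kappa\quad\text{in measure on }\mathcal E. \tag{2.2}$$

**Theorem 2.3.** *Assume (2.2). The following are equivalent, all limits being in measure on $\mathcal E$.*

*(a) (Local law.) For every compactly supported $f$ and every $0<s<\kappa$,*
$$\langle f,(H_L-E-iL^{-s})^{-1}f\rangle\to\langle f,(H-E-i0)^{-1}f\rangle.$$

*(b) For every impurity, $(\zeta-X_L)_+\to0$ and $(X_L-\zeta)1_{\{\xi_L=0\}}\to0$.*

*(c) For every rank-one impurity, $(\zeta-X_L)_+\to0$.*

*These statements hold whenever $X_L$ has a limit for every rank-one impurity. They imply that, for any impurity, a limit of $X_L$ must equal $\zeta$ a.e. on $\{\xi<1\}$.*

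*Finally, on the lattice let $V=\langle f,\cdot\rangle f$. If (a) holds and $|\langle f,\varphi_{N+1}\rangle|^2\ge L^{-\kappa-o(1)}$ in measure, then $X_L\to\zeta$.*

By the *Anderson model* we mean the lattice operator with i.i.d. values $V_0(x)$ whose density is supported in $[-w,w]$ and bounded below there by a positive constant. The disorder $w>0$ is arbitrary and fixed. Almost surely $\sigma(H)=[-2d-w,2d+w]$. The functions $\xi$ and $\zeta$ are now random.

**Theorem 2.4.** *For the Anderson model, in any dimension and any container, (2.2) holds on $\sigma(H)$ with $\kappa=d$, in $dE\otimes\mathbb P$-measure. Moreover:*

*(i) For every impurity, almost surely and for a.e. $E\in\sigma(H)$,*
$$\limsup_{L\to\infty}\frac{-\ln|S_L|^2}{\ln L}\ge d\,\zeta,\qquad\text{and}\qquad\liminf_{L\to\infty}\frac{-\ln|S_L|^2}{\ln L}\le d\,\xi^2\ \text{ if }\xi<1.$$

*(ii) With limits in $dE\otimes\mathbb P$-measure, (a) and (b) are both equivalent to $(\zeta-X_L)_+\to0$ for a single contact impurity $V=v1_{\{0\}}$, $v>0$.*

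For the contact impurity, $\delta=\arg(1+vG_{00}(E+i0))$, where $G(z)=(H-z)^{-1}$. For $d\ge3$ and weak uniform disorder, $H$ has absolutely continuous spectrum by [O]. For small $v$ we then have $0<\delta<\pi/2$ on a set of positive measure. There the only possible exponent is $d\gamma$, whereas the conjectured one is $\gamma$. Local laws for finite-volume Anderson models at weak disorder are the subject of [FV], which also announces a sequel on Gaussian disorder of fixed strength.

Lastly, let $d\ge3$ and divide a discrete torus with $\mathsf n$ sites into cubes of side $W\ge\mathsf n^c$, where $c>0$. Let $H_L$ be the Hermitian Gaussian band matrix with $\mathbb E|H_{xy}|^2=((2d+1)W^d)^{-1}$ if $x,y$ lie in equal or adjacent cubes, and $H_{xy}=0$ otherwise. Put $m_{\rm sc}(E)=\frac12(-E+i\sqrt{4-E^2})$.

**Corollary 2.5.** *For these matrices, the following holds in $dE\otimes\mathbb P$-measure on $|E|<2$. One has $\Delta_L=\mathsf n^{-1+o(1)}$. Statement (b) holds with $\delta_j=\arg(1+v_jm_{\rm sc}(E))$, where the $v_j$ are the eigenvalues of $V$. For a contact impurity of any strength $v>0$,*
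$$|S_L(E)|^2=\mathsf n^{-\delta^2/\pi^2+o(1)}.$$

## 3. Expansion of the overlap over energy scales

Put $K=V^{1/2}$. Fix $E_1>1-\inf\sigma(H)$ and let $R_L=(H_L+E_1)^{-1}$, extended by zero. Define $R$, $R_L'$ and $R'$ in the same way.

We have $R_L\to R$ strongly and $KR_L\to KR$ in Hilbert–Schmidt norm. For finite rank the second statement follows from the first. In the continuum with $d\le3$, the operator $1_UR$ is Hilbert–Schmidt [S, Thm. B.9.1]. The kernel of $R_L$ is dominated by that of $R$ and converges to it, by the Feynman–Kac formula. The identity

$$R_L'=R_L-R_LK(1+KR_LK)^{-1}KR_L \tag{3.1}$$

then gives $KR_L'\to KR'$ in Hilbert–Schmidt norm and $R_L-R_L'\to R-R'$ in trace norm.

We collect three measures into one:

$$m_L=(\mathsf A_L,\mathsf B_L,\xi_L\,dx),\qquad \mathsf A_L(J)=K1_J(H_L)K,\qquad \mathsf B_L(J)=K1_J(H_L')K.$$

Its values are non-negative triples $(A,B,\xi)$, normed by $|(A,B,\xi)|=\|A\|_1+\|B\|_1+|\xi|$. Let $m$ be the infinite-volume analogue.

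By the convergence above, $\int(1+x^2)^{-1}d|m_L|$ is bounded and $m_L(J)\to m(J)$ for bounded intervals $J$ whose endpoints are not atoms of $m$. For the third component, use the convergence of $\operatorname{tr}(R_L^k-R_L'^k)$ for all $k$.

Choose projections $p_r$ of rank at most $r$ increasing to the identity. Let $\xi_L^r$ and $\xi^r$ be the spectral shift functions of the impurity $Kp_rK$. Then $0\le\xi_L^r\le\min(r,\xi_L)$. By (3.1) and the compactness of the sequence $KR_L$, the tails

$$\tau_L^r=\operatorname{tr}p_r^\perp(\mathsf A_L+\mathsf B_L)+(\xi_L-\xi_L^r)\,dx\qquad\text{satisfy}\qquad\lim_{r\to\infty}\sup_{L\le\infty}\int\frac{d\tau_L^r}{1+x^2}=0. \tag{3.2}$$

We use two kinds of averages:

$$m_L(E+it)=\frac1\pi\int\frac{t\,dm_L(x)}{(x-E)^2+t^2},\qquad \bar m_L(E,t)=\frac{m_L((E-t,E])}t.$$

Their third components are written $\xi_L(E+it)$ and $\bar\xi_L(E,t)$.

Define $g(\sin\pi x)=x(1-x)$ for $0\le x\le1$, and $g=\frac14$ on $[1,\infty)$. Since $g'(\cos\pi u)=2u/(\pi\sin\pi u)$, the function $g$ is concave and non-decreasing, with $g'(0)=1/\pi$. Writing $s_j$ for singular values, set

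$$\Gamma(A,B)=\sum_jg\big(\pi s_j(A^{1/2}B^{1/2})\big),\qquad \zeta(A,B,\xi)=\xi-\Gamma(A,B).$$

Both functions are uniformly continuous on bounded sets, by the inequalities of Mirsky and Powers–Størmer.

The density $m(E)=(A(E),B(E),\xi(E))$ exists in norm for a.e. $E$ [BE]. By stationary scattering theory, $\pi A(E)^{1/2}B(E)^{1/2}$ has the same non-zero singular values as $T_E/2$ [GKMO, Sect. 4.6]. These are the numbers $\sin\delta_j$. Hence (2.1) gives $\zeta(m(E))=\zeta(E)$.

**Lemma 3.1.** *Let $\operatorname{Im}z>0$ and $(A,B,\xi)=m_L(z)$. Then $\pi\|A^{1/2}B^{1/2}\|\le1$ and $\zeta(A,B,\xi)\le\xi^2$, with equality if $V$ has rank one.*

*Proof.* Suppose first that $V$ has finite rank, and work on its range. Put $\phi=1+K(H_L-z)^{-1}K$. Then

$$\operatorname{Im}\phi=\pi A>0,\qquad-\operatorname{Im}\phi^{-1}=\pi B,\qquad\det\phi=\exp\int\frac{\xi_L(x)}{x-z}\,dx.$$

Write $\phi=\pi A^{1/2}(C+i)A^{1/2}$, where $C$ is self-adjoint with eigenvalues $\cot\pi x_j$, $0<x_j<1$. Then $\pi^2A^{1/2}BA^{1/2}=(1+C^2)^{-1}$ has eigenvalues $\sin^2\pi x_j$.

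Comparing arguments of determinants gives $\xi\equiv\sum x_j\pmod2$. Both sides are continuous in $z$ and vanish as $z\to i\infty$, so they are equal. Thus $\zeta(A,B,\xi)=\sum x_j^2$, which proves the claim.

The computation is valid for any factorisation of $V$. For infinite rank, apply it to the factor $Kp_r$ and let $r\to\infty$, using the resolvent identity and (3.2). ∎

We shall use the Rotfel'd inequality in the form proved by Uchiyama [U]. If $f\ge0$ is concave on $[0,\infty)$ with $f(0)=0$, then for every unitarily invariant norm

$$\|f(|Y+Z|)\|\le\|f(|Y|)\|+\|f(|Z|)\|. \tag{3.3}$$

It passes from matrices to compact operators by approximation.

**Lemma 3.2.** *Let $A_0,B_0\ge0$ be trace class and $\varepsilon>0$. There are $c\ge0$ and bounded operators $\alpha,\beta\ge0$ such that $\ell(A,B)=c+\operatorname{tr}\alpha A+\operatorname{tr}\beta B$ satisfies $\Gamma\le\ell$ everywhere and $\ell(A_0,B_0)\le\Gamma(A_0,B_0)+\varepsilon$.*

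*Proof.* Choose $p=p_r$ and $\vartheta>0$ so that $A_1=pA_0p+\vartheta p$ and $B_1=pB_0p+\vartheta p$ satisfy

$$\Gamma(A_1,B_1)+\operatorname{tr}p^\perp(A_0+B_0)\le\Gamma(A_0,B_0)+\varepsilon.$$

Let $f_j$ be an orthonormal basis of $\operatorname{ran}p$ with $A_1^{1/2}B_1A_1^{1/2}f_j=s_j^2f_j$. Put $e_j=s_j^{1/2}A_1^{-1/2}f_j$ and $e_j'=s_j^{-1/2}A_1^{1/2}f_j$. Then

$$\sum_je_je_j'^*=p,\qquad\langle e_j,A_1e_j\rangle=\langle e_j',B_1e_j'\rangle=s_j.$$

Insert $1=\sum e_je_j'^*+p^\perp$ between $A^{1/2}$ and $B^{1/2}$. Inequality (3.3) for the trace norm gives

$$\Gamma(A,B)\le\sum_jg\Big(\frac\pi2\big(\langle e_j,Ae_j\rangle+\langle e_j',Be_j'\rangle\big)\Big)+\operatorname{tr}p^\perp(A+B).$$

To obtain $\ell$, replace $g$ in the $j$th term by a supporting line at $\pi s_j$. ∎

Fix $E_0$ and put $\Sigma=\sigma(H)\cap[-E_0,E_0]$. Below, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, also for triples.

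**Lemma 3.3 (Regular energies).** *For every $\varepsilon>0$ there are a constant $C$, numbers $\epsilon_r\to0$ and sets $\mathcal R_L\subset\Sigma$ free of eigenvalues of $H_L$ and $H_L'$, with $|\Sigma\setminus\mathcal R_L|\le\varepsilon$ for large $L$ and $\sup_{\mathcal R_L}\Delta_L\to0$, such that every $E\in\mathcal R_L$ satisfies:*

* *(R1) $|m_L([E-t,E+t])|\le Ct$ and $\tau_L^r([E-t,E+t])\le\epsilon_rt$ for $0<t\le10$ and all $r$;*
* *(R2) $\int_0^1t\,\|\nabla m_L(E+it)\|_2^2\,dt\le C$;*
* *(R3) $\lambda_{N+1}-E\ge\Delta_L/C$ and $\mu_N\le E+C\Delta_L$.*

*Proof.* Restrict all measures to $[-E_0-10,E_0+10]$. By (3.2), choose $r_k$ so that $\tau_L^{r_k}$ has mass at most $4^{-k}$. Apply the Hardy–Littlewood maximal inequality to $|m_L|$ at level $C_0$ and to $\tau_L^{r_k}$ at level $C_02^{-k}$. For large $C_0$ this gives (R1) outside a small set, because $\tau_L^r$ decreases in $r$.

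Let $u$ be the Poisson integral of the restricted $m_L$. The omitted part has bounded gradient for $E\in\Sigma$ and $t\le1$. The function

$$\Psi(t)=\int\Big(\sqrt{1+\|u(x+it)\|_2^2}-1\Big)dx$$

is non-negative and bounded by the total mass. Since $u$ is harmonic,

$$\Psi''(t)\ge\int\|\nabla u\|_2^2\,(1+\|u\|_2^2)^{-3/2}\,dx.$$

A non-negative bounded convex function on $(0,\infty)$ satisfies $\int t\Psi''\,dt\le\sup\Psi$. By (R1), $u(E+it)$ is bounded. Chebyshev's inequality now gives (R2).

The first inequality in (R3) fails only on a fraction $1/C$ of each gap. For the second, fix an integer $q>2C_0$. By Egorov's theorem we may assume that $\lambda_{N+q+1}-\lambda_N\to0$ uniformly.

Discard every gap that is more than $C_1$ times shorter than one of its $q$ successors. The discarded gaps have total length $O(q/C_1)$. In the others, $\lambda_{N+q}\le E+h$ with $h=qC_1\Delta_L$. If $\mu_N>E+2h$, then $\xi_L\ge q$ on $[E+h,E+2h]$, contradicting (R1). ∎

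The next theorem is the main analytic step. It is proved in Section 4.

**Theorem 3.4.** *Let $n=\ln(1/\Delta_L(E))$. Uniformly in $E\in\mathcal R_L$, as $L\to\infty$,*

$$-\ln|S_L(E)|^2\ge\int_{\Delta_L}^1\zeta\big(m_L(E+it)\big)\frac{dt}t+o(n), \tag{3.4}$$

*with equality if $\xi_L(E)=0$. Moreover,*

$$\int_{\Delta_L}^1\big|m_L(E+it)-\bar m_L(E,t)\big|\frac{dt}t=o(n). \tag{3.5}$$

By (R1), both integrands are uniformly bounded multiples of $1/t$. We combine the theorem with the rising sun lemma.

**Lemma 3.5.** *Let $\rho$ be a finite signed measure on $J=(x_0,x_1]$ with $\rho\le a\,dx$, where $a>0$. Then*
$$\mathcal G=\{E\in J:\rho((x,E])\ge0\text{ for all }x_0\le x<E\}$$
*has measure at least $\rho(J)/a$.*

*Proof.* Let $F(x)=\rho((x_0,x])$ and let $F^*$ be its running supremum. Then $F^*$ is $a$-Lipschitz, and its right derivative vanishes outside $\mathcal G=\{F=F^*\}$. Hence $\rho(J)\le F^*(x_1)\le a|\mathcal G|$. ∎

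*Proof of Theorem 2.1.* (ii) Let $a<1$ and apply Lemma 3.5 to $\rho=(a-\xi_L)\,dx$ on an interval $J$. This gives

$$|\mathcal G|\ge\int_J(1-\xi_L/a)\longrightarrow\int_J(1-\xi/a).$$

Let $E\in\mathcal G\cap\mathcal R_L$ with $E\ge x_0+\varepsilon$. Then $\bar\xi_L(E,t)\le a<1$ for all $t\le\varepsilon$. As $\xi_L$ is an integer and is constant near $E$, we have $\xi_L(E)=0$. Theorem 3.4 and Lemma 3.1 yield $X_L(E)\le a^2+o(1)$.

Now approximate $\mathcal E\cap\{\xi<a\}$ by finite unions of intervals and let $\varepsilon\to0$. Approaching $a$ from below removes the term $o(1)$ and covers $a=1$.

(i) Choose a density point $E_*$ of $\mathcal E$, lying in $\mathcal E$, at which $m$ and all $\xi^r\,dx$ have densities and $\xi^r(E_*)\to\xi(E_*)$. Take $\varepsilon>0$ with $\zeta(E_*)>b+4\varepsilon$. Choose $r$ with $\xi^r(E_*)\ge\xi(E_*)-\varepsilon$, and take $\ell$ from Lemma 3.2 at $(A(E_*),B(E_*))$. Put

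$$\rho_L=(\xi_L^r-c-b-\varepsilon)\,dx-\operatorname{tr}\alpha\mathsf A_L-\operatorname{tr}\beta\mathsf B_L\ \le\ r\,dx.$$

The limit of $\rho_L$ has density greater than $\varepsilon$ at $E_*$. Hence there is an interval $J$ centred at $E_*$ with $|J\setminus\mathcal E|\le\varepsilon|J|/(4r)$ and $\rho_L(J)\ge\varepsilon|J|$ for large $L$.

Lemma 3.5 gives $|\mathcal G|\ge\varepsilon|J|/r$. Remove from $\mathcal G$ the points outside $\mathcal E$, a short initial piece of $J$, and a small set of irregular energies. At least half of this measure remains. For the remaining $E$ and all $t$ below a fixed positive number,

$$\zeta(\bar m_L(E,t))\ge\bar\xi_L(E,t)-\ell(\bar m_L(E,t))\ge b+\varepsilon.$$

By (3.4) and (3.5), $X_L(E)\ge b$ for large $L$.

If one of the two almost-everywhere statements failed, it would fail for a fixed rational $b$ or $a$ on a bounded set of positive measure. This contradicts (i) or (ii). ∎

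## 4. Proof of Theorem 3.4

It suffices to treat an arbitrary sequence $E=E_L\in\mathcal R_L$. Constants may depend on those in Lemma 3.3.

### 4.1. Flat scales

Call an integer $l$ *flat* if $\sqrt n\le l\le n-\sqrt n$ and the integral in (R2), taken over $[e^{-l-1},e^{-l}]$, is at most $n^{-1/2}$. All but $O(\sqrt n)$ integers in $[0,n]$ are flat.

**Lemma 4.1.** *Let $l_L$ be flat and $t_L=e^{-l_L}$. Along a subsequence there is a triple $m_*=(A_*,B_*,\xi_*)$ such that*
$$t_L^{-1}m_L(E+t_LJ)\to|J|\,m_*,\qquad m_L(E+t_Lz)\to m_*$$
*in norm, for all bounded intervals $J$ and all $\operatorname{Im}z>0$. Moreover, $|m_*|\le C$ and $\operatorname{tr}p_r^\perp(A_*+B_*)\le\epsilon_r$.*

*Proof.* For $A\ge0$ we have

$$\|A-p_rAp_r\|_1\le2(\operatorname{tr}A\,\operatorname{tr}p_r^\perp A)^{1/2}. \tag{4.1}$$

By (R1), a subsequence of the rescaled measures therefore converges vaguely in norm. Their Poisson integrals converge too. Indeed, (R1) gives linear growth, and energies at distance more than $10$ from $E$ contribute $O(t_L)$.

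The limiting harmonic function has zero gradient on the segment $[i/e,i]$. It is therefore a constant $m_*$, and the limiting measure is $m_*\,dx$. ∎

The lemma and (R1) prove (3.5).

### 4.2. A weighted determinant

Put $\eta=\Delta_L/(2C)$ if $\xi_L(E)=0$, and $\eta=C\Delta_L$ otherwise. Let $E_+=E+2\eta$. By (R3), $\mu_N\le E+\eta$ in both cases. In the first case we even have $\mu_N\le E<E_+\le\lambda_{N+1}$.

Let $P$ project onto the span of $\varphi_1,\dots,\varphi_N$. Then

$$P(E_+-H_L)P\le(E_+-H_L)_+=(E_+-H_L')+V+(H_L-E_+)_+, \tag{4.2}$$

with equality in the first case. For $\lambda_j>E_+$ and $k\le N$ put

$$a_j=\lambda_j-E_+,\qquad b_k=E_+-\mu_k\ge\eta,\qquad u_j=a_j^{-1/2}K\varphi_j,\qquad v_k=b_k^{-1/2}K\psi_k.$$

The eigenvalue equations give $\langle\varphi_j,\psi_k\rangle=-\langle K\varphi_j,K\psi_k\rangle/(a_j+b_k)$.

Compress (4.2) to the span of $\psi_1,\dots,\psi_N$ and take determinants. The left side gives $|S_L|^2\prod_{j\le N}(E_+-\lambda_j)$. Therefore

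$$-\ln|S_L|^2\ge\sum_{j\le N}\int_{\lambda_j}^{\mu_j}\frac{dx}{E_+-x}-\ln\det(1+Z_0^*Z_0+Z^*Z). \tag{4.3}$$

Here $Z_0$ has columns $v_k$, and

$$Z_{jk}=\langle u_j,v_k\rangle\frac{a_j}{a_j+b_k}.$$

The sum in (4.3) is at least

$$\int_{-\infty}^E\frac{\xi_L(x)\,dx}{E_+-x}=\int_{\Delta_L}^1\bar\xi_L(E,t)\frac{dt}t+O(1),$$

where we used Fubini's theorem and (R1). All these inequalities are equalities if $\xi_L(E)=0$. In view of (3.5), it remains to prove

$$\ln\det(1+Z_0^*Z_0+Z^*Z)=\int_{\Delta_L}^1\Gamma\big(m_L(E+it)\big)\frac{dt}t+o(n). \tag{4.4}$$

### 4.3. Decoupling the scales

Write $\mathcal F(Z)=\ln\det(1+Z^*Z)\le\|Z\|_2^2$. The function $\sqrt{\ln(1+s^2)}$ is concave. Indeed, its squared derivative is $y/((1+y)^2\ln(1+y))$ with $y=s^2$, and the logarithmic derivative of this in $y$ is at most $-1/(1+y)$. By (3.3) for the Hilbert–Schmidt norm,

$$\sqrt{\mathcal F(Y+Z)}\le\sqrt{\mathcal F(Y)}+\sqrt{\mathcal F(Z)}. \tag{4.5}$$

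In proving (4.4) we may therefore discard any summand with $\mathcal F=o(n)$.

We also need an estimate for operators $T\ge0$ with $\operatorname{tr}T\le Cx$ and $\operatorname{tr}p_r^\perp T\le C(\epsilon_rx+1)$ for all $r$. Splitting $T=T^{1/2}p_rT^{1/2}+T^{1/2}p_r^\perp T^{1/2}$ gives

$$\ln\det(1+T)\le\inf_r\big(r\ln(1+Cx)+C(\epsilon_rx+1)\big)=o(x)\qquad(x\to\infty). \tag{4.6}$$

We now discard four pieces.

1. By (R1) and (4.6) with $T=Z_0Z_0^*$ and $x=n$, we have $\mathcal F(Z_0)=o(n)$.
2. In rows with $a_j>1$, write $a_j/(a_j+b_k)=1-b_k/(a_j+b_k)$. The map $v\mapsto(\langle u_j,v\rangle)_{a_j>1}$ has norm at most $\|K\|$. So the first term gives a bounded operator times $Z_0$. The second has squared Hilbert–Schmidt norm at most $\|K\|^2\sum_kb_k\|K\psi_k\|^2=O(1)$.
3. For $a_j\le1<b_k$ we have $|Z_{jk}|\le\|K\varphi_j\|\|K\psi_k\|$. These entries have bounded Hilbert–Schmidt norm.
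4. For $a_j<\eta$ we have $|Z_{jk}|^2\le\eta b_k^{-3}\|K\varphi_j\|^2\|K\psi_k\|^2$. By (R1), the sum of these is $O(1)$.

Only $a_j,b_k\in[\eta,1]$ remain. Give $u_j$ the position $x_j=-\ln a_j$ and $v_k$ the position $y_k=-\ln b_k$. All positions lie in $[0,n+O(1)]$, and

$$Z_{jk}=\langle u_j,v_k\rangle\,\chi(y_k-x_j),\qquad\chi(x)=(1+e^{-x})^{-1}.$$

By (R1), the vectors with positions in a unit interval have total squared norm $O(1)$. Their $p_r^\perp$-components have total squared norm $O(\epsilon_r)$.

Fix a large integer $M$ and cut the positions into blocks $[iM,(i+1)M)$. For an ordered pair of vectors, put $\theta=1$, $\frac12$ or $0$ according as the block of the second is later than, equal to, or earlier than the block of the first. Decompose

$$Z=Y+Y'+\bigoplus_iZ^{(i)}.$$

Here $Y_{jk}=\theta\langle u_j,v_k\rangle$, the diagonal blocks $Z^{(i)}$ have kernel $\chi-\frac12$, and $Y'$ is the off-diagonal remainder. Between different blocks $|\chi-\theta|\le e^{-|y_k-x_j|}$. Hence $\mathcal F(Y')\le\|Y'\|_2^2=O(n/M)$.

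To bound $Y$, list all $u_j$ and $v_k$ as one family $(w_\nu)$ and put $\tilde Y_{\nu\nu'}=\theta\langle w_\nu,w_{\nu'}\rangle$. Then $Y$ is a submatrix of $\tilde Y$. The matrix $\tilde Y$ is block triangular, and $\tilde Y+\tilde Y^*$ is a Gram matrix, hence non-negative. Consequently

$$\mathcal F(Y)\le\mathcal F(\tilde Y)\le\ln|\det(1+\tilde Y)|^2=2\sum_i\ln\det\Big(1+\frac12\sum_{\nu\in\text{block }i}w_\nu w_\nu^*\Big).$$

By (4.6), each term is $o(M)$. Thus $\mathcal F(Y)/n$ and $\mathcal F(Y')/n$ tend to zero when first $L\to\infty$ and then $M\to\infty$.

### 4.4. A single block

Every block satisfies $\mathcal F(Z^{(i)})=O(M^2)$. Hence the blocks for which $iM$ is not flat contribute $o(n)$.

Take a sequence of blocks with $iM$ flat, and pass to a subsequence as in Lemma 4.1. We have $\eta/t_L\to0$, and every $\mu_k\le E$ has $k\le N$. So for each interval $J\subset[0,M)$,

$$\sum_{x_j-iM\in J}u_ju_j^*\to|J|A_*,\qquad\sum_{y_k-iM\in J}v_kv_k^*\to|J|B_* \tag{4.7}$$

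in trace norm. Let $\mathcal T_M$ be the operator on $L^2(0,M)$ with kernel $\chi(y-x)-\frac12$. We claim that

$$\mathcal F(Z^{(i)})\to\mathcal F\big(A_*^{1/2}B_*^{1/2}\otimes\mathcal T_M\big). \tag{4.8}$$

By (4.5) we may replace the kernel by a uniformly close step function with values $h_{JJ'}$. Denote the sums in (4.7) by $A_J$ and $B_J$. By polar decomposition, $Z^{(i)}$ then has the same non-zero singular values as the operator matrix $(h_{JJ'}A_J^{1/2}B_{J'}^{1/2})$. This matrix converges in Hilbert–Schmidt norm, which proves (4.8).

### 4.5. The coefficient of the logarithm

The determinant in (4.8) is of Kac–Szegő type. We evaluate it by comparison with an antiperiodic convolution. The function

$$\tilde\chi(x)=\sum_{l\in\mathbb Z}(-1)^l\big(\chi(x+lM)-\chi(lM)\big)$$

satisfies $\tilde\chi(x+M)=-\tilde\chi(x)$. For $|x|\le M$ it differs from $\chi(x)-\frac12$ by $O(e^{|x|-M})$. So the operator with kernel $\tilde\chi(y-x)$ differs from $\mathcal T_M$ by $O(1)$ in Hilbert–Schmidt norm.

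This operator has eigenfunctions $e^{ikx}$ with $k\in\frac\pi M(2\mathbb Z+1)$. Since $\int\chi'(x)e^{ikx}dx=\pi k/\sinh\pi k$, its eigenvalues are $i\pi/\sinh\pi k$. For $0\le\sigma\le1$, monotone Riemann sums give

$$g_M(\sigma):=\frac1M\sum_k\ln\Big(1+\frac{\sigma^2}{\sinh^2\pi k}\Big)\longrightarrow\frac1{2\pi}\int_{\mathbb R}\ln\Big(1+\frac{\sigma^2}{\sinh^2\pi k}\Big)dk=g(\sigma).$$

The convergence is uniform, and $g_M\le2g$. To check the last equality, put $\sigma=\sin\pi x$ and differentiate in $x$. The result is

$$\int_{\mathbb R}\frac{\sin2\pi x}{\cosh2\pi k-\cos2\pi x}\,dk=1-2x.$$

By Lemmas 3.1 and 4.1, the singular values $\sigma_j$ of $\pi A_*^{1/2}B_*^{1/2}$ satisfy $\sigma_j\le1$ and $\sum_{j>r}\sigma_j\le\pi\epsilon_r$. With (4.5) we conclude, uniformly in $m_*$, that

$$\mathcal F\big(A_*^{1/2}B_*^{1/2}\otimes\mathcal T_M\big)=M\,\Gamma(A_*,B_*)+o(M).$$

By Lemma 4.1, the integral of $\Gamma(m_L(E+it))\,dt/t$ over the scales of the block tends to $M\Gamma(A_*,B_*)$. The sequence of flat blocks was arbitrary, so these estimates are uniform over flat blocks. Sum over the blocks, let $L\to\infty$, and then let $M\to\infty$. This proves (4.4) and the theorem. ∎

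## 5. Proof of Theorem 2.3

We say that a sequence of functions $F_L$ on the upper half-plane, with infinite-volume counterpart $F$, *obeys the local law* if $F_L(E+iL^{-s})\to F(E+i0)$ in measure on $\mathcal E$ for all $0<s<\kappa$.

**Lemma 5.1.** *For the perturbation $\langle f,\cdot\rangle f$ of $H_L$, the function $\xi_L(z)$ obeys the local law if and only if $\phi_L(z)=1+\langle f,(H_L-z)^{-1}f\rangle$ does. The same holds with $H_L'$ in place of $H_L$.*

*Proof.* One direction follows from $\pi\xi_L(z)=\arg\phi_L(z)$ and $\phi(E+i0)\ne0$ a.e.

For the other, put $F_L(z)=\log\phi_L(z+iL^{-s})-\log\phi(z)$. This is the Cauchy transform of a function bounded in $L^1\cap L^\infty$, uniformly in $L$. So $F_L$ is bounded in the Hardy space $H^4$.

Since $F_L\to0$ pointwise, $F_L^2\to0$ weakly in $H^2$. Hence

$$\int_{\mathcal E}\big((\operatorname{Re}F_L)^2-(\operatorname{Im}F_L)^2\big)\to0.$$

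If $\operatorname{Im}F_L\to0$ in measure on $\mathcal E$, the same therefore holds for $\operatorname{Re}F_L$. ∎

### 5.1. The local law implies (b)

Let $V$ have finite rank. By polarisation, the matrix $\phi$ of Lemma 3.1 obeys the local law. So does $\xi_L(z)$, because $\pi\xi_L(z)$ is the sum of the arguments, taken in $[0,\pi]$, of the eigenvalues of $\phi$, and $\phi(E+i0)$ is invertible a.e. By (3.2), the local law for $\xi_L$ extends to every impurity.

Subtract the shift functions of $V+\langle f,\cdot\rangle f$ and $V$. Lemma 5.1 then gives the local law for $\langle f,(H_L'-z)^{-1}f\rangle$. By (3.2) and (4.1), the whole triple $m_L(z)$ obeys the local law in norm. Dominated convergence on the regular energies gives

$$\frac1n\int_{\Delta_L}^1\zeta(m_L(E+it))\frac{dt}t=\frac1\kappa\int_0^\kappa\zeta(m_L(E+iL^{-s}))\,ds+o(1)\longrightarrow\zeta(E) \tag{5.1}$$

in measure. Theorem 3.4 now yields (b). This argument needs (a) only for almost every $s$.

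Clearly (b) implies (c).

### 5.2. Statement (c) implies the local law

Fix $V=\langle f,\cdot\rangle f$; only this impurity will be used. Put $y_u(E)=\xi_L(E+iL^{-u})\in[0,1]$. These functions converge weakly to $\xi$, which already gives the local law on $\{\xi=0\}$. We may thus assume that $\xi\ge c_0>0$ on $\mathcal E$. Let

$$D(u)=\limsup_{L\to\infty}\int_{\mathcal E}|y_u-\xi|.$$

Fix $s\in(0,\kappa)$. Divide $\mathbb R$ into cells of length $h=L^{-s}/\ln L$, and let $\bar y$ be the cell average of $\xi_L$. For $u\le s$, the function $y_u$ varies by $o(1)$ on each cell. We claim that for every $\varepsilon>0$ the set

$$\mathcal B_L=\Big\{E\in\mathcal E:\ \bar y\le\xi-\varepsilon,\quad\int_0^sy_u^2\,du+(\kappa-s)\bar y^2\le\kappa\xi^2-\varepsilon\Big\}$$

has measure tending to zero.

Take $0<\varepsilon'<\varepsilon/(1+8\kappa)$. After splitting $\mathcal E$, we may assume that $\xi$ varies by at most $\varepsilon'$ on it. Suppose that $|\mathcal B_L|\ge c>0$ along a subsequence. The cells $J$ with $|J\setminus\mathcal E|>\varepsilon'h/4$ cover a part of $\mathcal E$ of measure $o(1)$. So the other cells meeting $\mathcal B_L$ have total length at least $c/2$.

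In each of these cells apply Lemma 3.5 to $(a-\xi_L)\,dx$ with $a=\bar y+\varepsilon'<1$. It gives a set of measure at least $\varepsilon'h$. Remove the points outside $\mathcal E$ and the first $\varepsilon'h/4$ of each cell. Remove also the small exceptional sets of Lemma 3.3 and (2.2). A set of measure at least $c\varepsilon'/8$ remains.

On this set $\bar\xi_L(E,t)\le a$ for $t\le\varepsilon'h/4$, and in particular $\xi_L(E)=0$. Theorem 3.4 gives

$$\kappa X_L\le\int_0^sy_u^2\,du+(\kappa-s)a^2+o(1)\le\kappa\xi^2-\varepsilon+4\kappa\varepsilon'+o(1).$$

Since $\zeta=\xi^2$, this contradicts (c) and proves the claim.

On $\mathcal E\setminus\mathcal B_L$ we have

$$(\xi-\bar y)_+\le\varepsilon+\frac1{c_0(\kappa-s)}\Big(\varepsilon+2\int_0^s|y_u-\xi|\,du\Big).$$

Weak convergence gives $\int_{\mathcal E}|\bar y-\xi|=2\int_{\mathcal E}(\xi-\bar y)_++o(1)$. Also, $y_s$ differs by $o(1)$ from the Poisson average of $\bar y$ at height $L^{-s}$. Hence $\int_{\mathcal E}|y_s-\xi|\le\int_{\mathcal E}|\bar y-\xi|+o(1)$. Altogether,

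$$D(s)\le\frac4{c_0(\kappa-s)}\int_0^sD(u)\,du.$$

Gronwall's lemma gives $D=0$ on $(0,\kappa)$, and Lemma 5.1 gives (a) for $f$.

### 5.3. Limits of $X_L$

By Theorem 2.1(i), any limit of $X_L$ is at least $\zeta$. So the existence of limits for rank-one impurities implies (c).

For intervals, $|J\cap\{\xi_L=0\}|\ge\int_J(1-\xi_L)$. By approximation, $\liminf|\mathcal E'\cap\{\xi_L=0\}|\ge\int_{\mathcal E'}(1-\xi)$ for every Borel set $\mathcal E'\subset\mathcal E$. Under (b), a limit of $X_L$ therefore equals $\zeta$ a.e. on $\{\xi<1\}$.

For the last assertion we need an upper bound on $X_L$ when $\mu_N>E$. Put $\alpha=|\langle f,\varphi_{N+1}\rangle|^2>0$ and $\Delta'=\lambda_{N+1}-\mu_N$. On the gap, $\phi_L$ increases to $+\infty$ and vanishes at $\mu_N$. All its pole terms are increasing there, so

$$0\ge\phi_L(E)+\alpha\Big(\frac1{\Delta'}-\frac1{\lambda_{N+1}-E}\Big).$$

By Boole's identity, $|\{E:|\phi_L(E)-1|>x\}|=2\|f\|^2/x$. With (R3) and the hypothesis on $\alpha$, we obtain $\ln(\Delta_L/\Delta')=o(n)$ in measure.

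The Cauchy determinant formula of [TO], in the integral form of [G2], states that

$$-\ln|S_L|^2=\int_{x<\mu_N}\int_{y>\lambda_{N+1}}\frac{\xi_L(x)\xi_L(y)}{(y-x)^2}\,dy\,dx.$$

Pairs with $y-x\le2\Delta_L$ contribute at most $\ln(2\Delta_L/\Delta')$. The remaining pairs with $x>E$ or $y-x>1$ contribute $O(1)$.

The other pairs satisfy $x<E<y$. Sort them by $e^{-l-1}<y-x\le e^{-l}$. Each class contributes at most $1$. For flat $l$, Lemma 4.1 bounds its contribution by $\xi_L(E+ie^{-l})^2+o(1)$. Summing over $l$ and using (5.1) gives $X_L\le\zeta+o(1)$ in measure. ∎

## 6. Disordered metals

### 6.1. The level spacing of the Anderson model

The next lemma is a conditional form of Wegner's lower bound on the density of states [W].

**Lemma 6.1.** *Let $I\subset(-2d-w,2d+w)$ be compact. For large $L$ and every interval $J\subset I$,*
$$\mathbb P(\sigma(H_L)\cap J=\emptyset)\le\frac C{L^d|J|}.$$

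*Proof.* Fix a small $\vartheta>0$ and a cube $Q\subset\Lambda_L$ of large fixed size. Fix the potential outside $Q$. On $Q$ take the potential $s+\omega$, where $|s|\le w-\vartheta$ and $\|\omega\|_\infty\le\vartheta$.

As $s$ runs through its range, the number of eigenvalues below any $x\in I$ drops by at least

$$N_Q^0(x+w-2\vartheta)-N_Q^0(x-w+2\vartheta)-C|\partial Q|\ge1.$$

Here $N_Q^0$ is the counting function of the free operator on $Q$, and the boundary term is the cost of decoupling $Q$. By the Feynman–Hellmann formula, $\int\operatorname{tr}(1_Q1_J(H_L))\,ds\ge|J|$.

Average over $\omega$ and use the lower bound on the single-site density. This gives

$$\mathbb E\big[\operatorname{tr}(1_Q1_J(H_L))\,\big|\,V_0|_{Q^c}\big]\ge c|J|.$$

Let $\nu=\operatorname{tr}1_J(H_L)$. Let $\mathcal A_Q$ be the event that $\nu\le|Q|$ after the potential on $Q$ has been set to zero. It depends only on $V_0|_{Q^c}$. The rank inequality gives $\{\nu=0\}\subset\mathcal A_Q\subset\{\nu\le2|Q|\}$. Summing over $c'L^d$ disjoint cubes,

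$$2|Q|\ge\mathbb E\big[\nu1_{\{\nu\le2|Q|\}}\big]\ge\sum_Q\mathbb E\big[1_{\mathcal A_Q}\operatorname{tr}(1_Q1_J(H_L))\big]\ge cc'L^d|J|\,\mathbb P(\nu=0).\qquad∎$$

*Proof of Theorem 2.4.* Gaps shorter than $L^{-d-\varepsilon}$ have total length $O(L^{-\varepsilon})$. Together with Lemma 6.1, this proves (2.2) with $\kappa=d$. Along a subsequence the convergence holds almost everywhere in $(E,V_0)$. Theorem 2.1, applied to that subsequence, gives (i).

We turn to (ii). Passing to almost everywhere convergent subsequences transfers Sections 5.1 and 5.2 to $dE\otimes\mathbb P$-measure. It remains to show that the local law for $G_{00}$ implies it for every $G_{xy}$.

Replace $V_0(y)$ by each of two independent copies, changing it by $v_1$ and $v_2$. The local law for $G_{00}$ holds in all three configurations. It therefore holds for the differences

$$\frac{G_{0y}^2}{v_i^{-1}+G_{yy}},\qquad i=1,2.$$

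The function $G_{0y}$ is of Nevanlinna class. Its expansion at infinity shows that it is not identically zero, so $G_{0y}(E+i0)\ne0$ a.e. We can thus solve for $G_{0y}^2$ and $G_{yy}$, and both obey the local law. Repeating the argument with $x$ in place of $0$ gives the law for $G_{xy}^2$.

To fix the sign, let $\mathsf G_L$ be the $2\times2$ block of the resolvent at $\{x,y\}$. Let $F_L=iG_{L,xy}/\det(1-i\mathsf G_L)$ be the off-diagonal entry of the contraction $(1-i\mathsf G_L)^{-1}$. We have shown that $|F_L|$ obeys the local law.

The $F_L$ are bounded, analytic and pointwise convergent. So $F_L(\cdot+iL^{-s})\to F(\cdot+i0)$ weakly. Weak convergence and convergence of the moduli give convergence in $L^2$. Hence $G_{xy}$ obeys the local law. ∎

### 6.2. Band matrices

*Proof of Corollary 2.5.* We use the following consequences of the local semicircle law and the quantum unique ergodicity proved by Dubova, Yang, Yau and Yin [DYYY]. For each $|E|<2$:

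1. For $0<s<1$, the entries of $(H_L-E-i\mathsf n^{-s})^{-1}-m_{\rm sc}(E)$ tend to zero in probability.
2. There is $c'>0$ such that, with probability tending to one, every normalised eigenvector with eigenvalue within $\mathsf n^{-1+c'}$ of $E$ has mass $(1+o(1))W^d/\mathsf n$ on the cube containing the origin.

The first statement gives $\Delta_L\le\mathsf n^{-1+o(1)}$ in measure. Counting short gaps gives the reverse inequality.

The law of $H_L$ is invariant under unitary rotations within one cube. So $|\varphi_{N+1}(0)|^2$ is distributed as the mass of $\varphi_{N+1}$ on that cube times an independent $\mathrm{Beta}(1,W^d-1)$ variable. By the second statement, $|\varphi_{N+1}(0)|^2\ge\mathsf n^{-1-o(1)}$ in measure.

For finite-rank $V$, Lemma 3.3 and Theorem 3.4 use only two properties of the sequence $H_L$: a uniform lower bound on the spectrum, and $\lambda_{N+q}-\lambda_N\to0$ for each fixed $q$. Both hold here, almost surely along subsequences.

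The first statement gives $\phi\to1+m_{\rm sc}(E)V$. By the computation in Lemma 3.1, (5.1) holds with the stated phases. Theorem 3.4 now gives (b), and the argument of Section 5.3 gives the law for contact impurities. ∎
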